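\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{parskip}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Fuk}{\mathrm{Fuk}(M)_{\lambda}}

\title{A direct comparison of the cyclic and $\mathbb{Z}/p$-equivariant\\ open-closed maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed monotone symplectic manifold. Chen proved that, in characteristic $p$, Ganatra's cyclic open-closed map for $M$ agrees with the $\Zp$-equivariant open-closed map under a Gysin type quasi-isomorphism. We give a short chain level proof of this theorem. It has two ingredients: 1) an explicit formula for the Gysin map, with values in a non-unital version of the $p$-fold Hochschild complex, and 2) a single rotation-invariant family of Floer data that defines both open-closed maps. For these data the comparison is an equality of chain maps. The proof uses neither $\infty$-categories nor operadic Floer theory, and it also covers $p=2$.
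\end{abstract}

\section{Introduction}

1.1. \textbf{Motivation and background}. Let $(M,\omega)$ be a closed monotone symplectic manifold of dimension $2n$, and let $\Fuk$ be its Fukaya category with disk potential $\lambda$ \cite{She}. The open-closed map, from the Hochschild homology of $\Fuk$ to the quantum cohomology of $M$, has two equivariant refinements. Ganatra's cyclic open-closed map \cite{Gan2} is equivariant for the circle, and is the one used to study the quantum connection. Chen's $\Zp$-equivariant open-closed map \cite{Che1,Che2} is defined on a different chain model, and is the one that sees quantum Steenrod operations. The main theorem of \cite{Che1} says that in characteristic $p$ the two maps carry the same information. It allows results in characteristic $0$ to be applied to quantum Steenrod operations \cite{Che2}; see \cite{Che3,Rez} for later developments. The purpose of this paper is to give an elementary proof of that theorem.

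Fix a field $\kk$ of characteristic $p>0$, and let $A$ be a $\mathbb{Z}$- or $\mathbb{Z}/2$-graded $\mathcal{A}_\infty$-category over $\kk$. Let $t$ and $\theta$ be formal variables of degrees $2$ and $1$. The \emph{negative cyclic complex} is
\begin{equation}
CC^{S^1}(A)=\big(CC^{nu}(A)[[t]],\;b^{nu}+tB\big),
\end{equation}
where $CC^{nu}(A)$ is the non-unital Hochschild complex and $B$ is its Connes operator. The \emph{$p$-fold Hochschild complex} ${}_pCC(A)$ is the Hochschild complex with coefficients in the $p$-fold tensor product $A\otimes_A\cdots\otimes_AA$ of the diagonal bimodule. The generator $\tau\in\Zp$ acts on it by permuting the factors cyclically. These complexes are written out in section 3.1.

In $\kk[\Zp]$, put
\begin{equation}
T=\tau-1,\qquad N=1+\tau+\cdots+\tau^{p-1}=T^{p-1}.
\end{equation}
For a complex $(C,D)$ with a $\Zp$-action, let $C^{\Zp}=C[[t]]\oplus\theta\,C[[t]]$, with the $t$-linear differential
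\begin{equation}\label{eq:deq}
d_{eq}(x+\theta y)=Dx+tNy+\theta(Tx-Dy).
\end{equation}
We write $\theta$ on the left, so that $\theta y=(-1)^{|y|}y\theta$ in the notation of \cite{Che1}. The \emph{$\Zp$-equivariant Hochschild complex} is $CC^{\Zp}(A)=({}_pCC(A))^{\Zp}$. For any complex $(C,D)$, we write $C\langle1,\theta\rangle$ for $C\oplus\theta C$ with differential $x+\theta y\mapsto Dx-\theta Dy$.

Let $(Q,d_Q)$ be the Morse cochain complex of $M$, used as a model for quantum cohomology. We shift it by $n$, so that open-closed maps have degree $0$. For $A=\Fuk$ the two maps to be compared are
\begin{equation}
OC^{S^1}:CC^{S^1}(A)\to Q[[t]],\qquad OC^{\Zp}:CC^{\Zp}(A)\to Q[[t]]\langle1,\theta\rangle .
\end{equation}

1.2. \textbf{The $\Zp$-Gysin comparison}. We prove the following two statements. For odd $p$, they are Proposition 1.5 and Theorem 1.6 of \cite{Che1}.

\begin{prop}\label{prop:main}
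For every cohomologically unital $\mathcal{A}_\infty$-category $A$ there is a quasi-isomorphism
\begin{equation}
\Phi_p:CC^{S^1}(A)\langle1,\theta\rangle\longrightarrow CC^{\Zp}(A).
\end{equation}
It is a $\kk[[t]]$-linear homotopy equivalence, and it is natural in $A$ up to homotopy.
\end{prop}

\begin{thm}\label{thm:main}
The following diagram commutes up to $\kk[[t]]$-linear homotopy:
\begin{equation}
\begin{tikzcd}[row sep=1.1cm, column sep=2.2cm]
CC^{\Zp}(\Fuk)\arrow[r,"{OC^{\Zp}}"] & {Q[[t]]\langle1,\theta\rangle}\\
{CC^{S^1}(\Fuk)\langle1,\theta\rangle}\arrow[u,"{\Phi_p}"]\arrow[ur,"{OC^{S^1}\oplus\,\theta\, OC^{S^1}}"'] &
\end{tikzcd}
\end{equation}
\end{thm}

The proof has three steps.
\begin{enumerate}[label=\arabic*)]
\item We picture a generator of ${}_pCC(A)$ as a word written around a circle, with one letter at each $p$-th root of unity. Allowing a root of unity to fall \emph{between} two letters gives a larger, quasi-isomorphic complex $W_p$. There are two explicit maps $s,h:CC^{nu}(A)\to W_p$. The first subdivides the circle, and the second sweeps a word through the angle $2\pi/p$. Together they give the Gysin map.
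\item We choose Floer data that depend on a point of $S^\infty$ and are invariant under the whole circle. They define an extension of $OC^{\Zp}$ to $W_p$. By invariance, sweeping a cell of $S^\infty$ has the same effect as sweeping the word.
\item A change of variables turns the same data into data for Ganatra's map. The theorem then follows from a two-line computation.
\end{enumerate}

\begin{rmk}
The proof in \cite{Che1}, which is the only earlier one we know, constructs $\mathcal{A}_\infty$-versions of the cyclic category and of a finite cyclic category. It identifies the complexes above with homotopy fixed points, extending \cite{Hoy}, and rebuilds both open-closed maps in the operadic Floer theory of \cite{AGV}. It then compares the rebuilt maps with the original ones. We use none of these steps. In particular we construct $\Phi_p$ afresh, and we do not compare it with the composite of abstract equivalences used there.

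Remark 1.7 of \cite{Che1} explains why an explicit comparison with ${}_pCC(A)$ looks difficult, and discusses related work of Sen on symplectic cohomology. The complex $W_p$ removes that difficulty. The maps $s$ and $h$ involve neither units nor $\mathcal{A}_\infty$-operations. The only map that is not explicit is a homotopy inverse to the inclusion of ${}_pCC(A)$ in $W_p$, and we never have to compute it, because the open-closed map extends over $W_p$.

Several ideas are borrowed. Formula \eqref{eq:Psi} is modelled on Chen's Gysin map for modules over the cellular chains of the circle \cite[(5.25)]{Che1}. The complex $W_p$ combines the non-unital Hochschild complex \cite{Lod,Gan2} with the idea of edgewise subdivision \cite{BHM,Kal}. Describing cyclic constructions by finite subsets of a circle is classical; see for instance \cite{Dri}. Floer data parametrized by $S^\infty$ are standard in equivariant Floer theory \cite{BO,SW}. The change of variables in step 3) expresses the fact that Ganatra's auxiliary points are coordinates on Milnor's join of circles \cite{Mil}.
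\end{rmk}

Section 2 recalls the two open-closed maps and the standard Floer theory behind their definitions. Section 3 is purely algebraic and proves Proposition \ref{prop:main}. Section 4 constructs the invariant Floer data and the associated operations. Section 5 identifies these operations with the classical ones and proves Theorem \ref{thm:main}.

\section{Fukaya categories and open-closed maps}

2.1. \textbf{Families of disks}. Fix the Floer data that define the cohomologically unital category $A=\Fuk$, and the Morse data that define $Q$. For $\ell\ge1$, let $\Conf_\ell$ be the space of tuples $z=(z_1,\dots,z_\ell)$ of distinct points of the unit circle, in counterclockwise cyclic order. We do not divide by rotations. We regard $z$ as the unit disk with $\ell$ boundary inputs and an interior marked point at $0$. In the Deligne--Mumford compactification $\overline{\Conf}_\ell$, trees of stable disks may be attached to this \emph{main} disk. The circle acts on $\overline{\Conf}_\ell$ by rotation, and $\mathbb{Z}/\ell$ acts by relabelling. Lagrangian labels of the boundary arcs are omitted from the notation, and are carried along by both actions.

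A \emph{Floer datum} on a disk consists of strip-like ends and a perturbation datum $(K,J)$. A family of Floer data is \emph{consistent} if it is compatible with gluing in the sense of \cite[section 9]{Sei}, where the disks other than the main one carry the data that define $A$. Given a family of disks with Floer data, we consider the moduli space of pairs consisting of a parameter and a solution $u$ of
\begin{equation}\label{eq:floer}
(du-Y_K)^{0,1}_J=0.
\end{equation}
Here $u$ has Lagrangian boundary conditions and prescribed asymptotics at the inputs, and $u(0)$ lies on the unstable manifold of a critical point. The \emph{count} over the family is the signed number of rigid solutions, weighted by the local systems, viewed as a map with values in $Q$.

We use the following standard facts, on which the definitions of both open-closed maps already rest; see \cite[sections 9, 11, 12]{Sei}, \cite[section 2]{She} and \cite[section 5]{Gan2}.
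\begin{enumerate}[label=S\arabic*)]
\item The space of Floer data on a disk is contractible, and consistent families can be constructed inductively. At every solution the linearized problem becomes surjective once $K$ may vary on the thick part of the disk. Hence, by the Sard--Smale theorem, generic data are regular over any countable collection of smooth families.
\item For generic consistent data, monotonicity excludes bubbling of holomorphic spheres and disks in moduli spaces of dimension at most $1$. The zero-dimensional spaces are finite. The ends of the one-dimensional spaces correspond to breaking of a Floer strip at an input, breaking of a Morse trajectory, and rigid solutions over codimension one faces of the parameter space.
\item A moduli space is oriented by an orientation of its parameter space together with the orientation lines of its inputs and output, compatibly with gluing.
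\end{enumerate}

2.2. \textbf{The cyclic open-closed map}. We recall Ganatra's construction in the form given in \cite[section 2.2]{Che1}. Put
\begin{equation}
P_k=\{q\in\mathbb{C}^{k+1}:|q_0|\le\cdots\le|q_k|=\tfrac12\},\qquad P_k^+=\{q\in P_k:q_k=\tfrac12\}.
\end{equation}
The $q_i$ are auxiliary interior points of the disk; on $P_k^+$ the last one is a dummy. Write $(z_\ell,z_1)$ for the counterclockwise open arc from $z_\ell$ to $z_1$. Ganatra's parameter spaces are the subsets where $0<|q_0|<\cdots<|q_k|$ in
\begin{equation}\label{eq:ganspaces}
P_k^+\times\{z_1=1\},\qquad P_k^+\times\{1\in(z_\ell,z_1)\},\qquad P_k\times\{z_1=1\}.
\end{equation}
They are denoted ${}_k\check{\mathcal R}^1_\ell$, ${}_k\hat{\mathcal R}^1_\ell$ and ${}_k\check{\mathcal R}^{S^1}_\ell$. In the second one, the boundary point $1$ is his `forgotten' point. Identify pairs $(q,z)$ that differ by a simultaneous rotation. Then the first two spaces lie in the third, and the conditions imposed on a consistent choice of Floer data read as follows.
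\begin{enumerate}[label=G\arabic*)]
\item The data on the third space are invariant under cyclic relabelling of the $z_j$.
\item The data on the first two spaces are the restrictions of those on the third.
\item Where $|q_{i-1}|=|q_i|$, with $1\le i\le k$, the data are pulled back by forgetting $q_i$.
\end{enumerate}
The counts over the first two spaces define maps $\check{OC}{}^k$ and $\hat{OC}{}^k$ on the two summands of $CC^{nu}(A)$, and
\begin{equation}
OC^{S^1}=\sum_{k\ge0}\big(\check{OC}{}^k\oplus\hat{OC}{}^k\big)t^k .
\end{equation}

2.3. \textbf{The $\Zp$-equivariant open-closed map}. Let $\zeta=e^{2\pi i/p}$, and let $I$ be the counterclockwise open arc from $1$ to $\zeta$. The generator $\tau$ acts on the sphere $S^\infty\subset\mathbb{C}^\infty$ as multiplication by $\zeta$. The cells
\begin{equation}
\Delta_{2k}=\{(w_0,\dots,w_k)\in S^{2k+1}:w_k\ge0\},\qquad \Delta_{2k+1}=\overline{I}\cdot\Delta_{2k}
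\end{equation}
and their translates decompose $S^\infty$. They are oriented so that $\partial\Delta_{2k+1}=T\Delta_{2k}$ and $\partial\Delta_{2k}=N\Delta_{2k-1}$, with $\Delta_{-1}=0$.

The construction of \cite[sections 2.3 and 2.4]{Che1} uses disks in which $p$ distinguished inputs lie at $\zeta,\zeta^2,\dots,\zeta^p$. One chooses consistent Floer data that depend also on $w\in S^\infty$. The datum at $(\zeta w,z)$ is required to be the pullback of the datum at $(w,\zeta z)$ under rotation by $\zeta$. The counts with $w\in\Delta_j$ give maps $O_j:{}_pCC(A)\to Q$ of degree $-j$. The series
\begin{equation}\label{eq:EFdef}
E=\sum_{k\ge0}O_{2k}t^k,\qquad F=\sum_{k\ge0}O_{2k+1}t^k
\end{equation}
satisfy the following relations, in which $D$ is the differential of ${}_pCC(A)$:
\begin{equation}\label{eq:EF}
d_QE=ED+tFN,\qquad d_QF=ET-FD.
\end{equation}
The map $OC^{\Zp}$ is the expression $\sum_k(O_{2k}+O_{2k+1}\theta)t^k$ of \cite[(2.37)]{Che1}. Written out on both summands (compare \cite[(6.66), (6.67)]{Che1}), it is
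\begin{equation}\label{eq:OCp}
x+\theta y\longmapsto Ex+tFT^{p-2}y+\theta(Ey-Fx).
\end{equation}
We take this as the definition for $p=2$ as well.

\begin{lemma}\label{lem:chainmap}
Let $(C,D)$ be any complex with a $\Zp$-action, and let $E,F:C[[t]]\to Q[[t]]$ be $t$-linear maps satisfying \eqref{eq:EF}. Then \eqref{eq:OCp} is a chain map $C^{\Zp}\to Q[[t]]\langle1,\theta\rangle$.
\end{lemma}
\begin{proof}
The differential of the image of $x$ is $EDx+tFNx+\theta(ETx-FDx)$, which is the image of $Dx+\theta Tx$. The differential of the image of $\theta y$ is $tENy-tFT^{p-2}Dy-\theta(EDy+tFNy)$, which is the image of $tNy-\theta Dy$.
\end{proof}

2.4. \textbf{Choices}. In both constructions the parameter spaces are oriented so that their faces give the chain map equation. Every parameter space other than the initial ones has a face built from an earlier one, so this fixes the orientations recursively, up to an overall sign. We normalize that sign as for the ordinary open-closed map. The opposite sign for $OC^{\Zp}$ would only replace $\Phi_p$ by $-\Phi_p$.

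\begin{lemma}\label{lem:choices}
Up to $\kk[[t]]$-linear homotopy, $OC^{S^1}$ and $OC^{\Zp}$ do not depend on the Floer data chosen in sections 2.2 and 2.3.
\end{lemma}
\begin{proof}
This is the usual continuation argument. Run the inductive construction of the data with an extra parameter in $[0,1]$, so as to join two given choices by a generic path satisfying the same conditions. Count over $[0,1]$ times each parameter space. The faces are those that occur in the chain map equation, together with the two ends of the interval. For $OC^{S^1}$ these counts form the homotopy; compare the remarks after \cite[Theorem 1]{Gan2}. For $OC^{\Zp}$ they give series $\dot E,\dot F$ with
\[
E'-E=d_Q\dot E+\dot ED+t\dot FN,\qquad F'-F=d_Q\dot F-\dot FD+\dot ET.
\]
The homotopy is then $x+\theta y\mapsto \dot Ex+t\dot FT^{p-2}y-\theta(\dot Ey-\dot Fx)$.
\end{proof}

\section{The $\Zp$-Gysin comparison map}

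In this section $A$ is an arbitrary $\mathcal{A}_\infty$-category. We write $\|a\|=|a|-1$. As in \cite{Gan1,Che1}, the Koszul sign of an operation is determined by the symbols to its right.

3.1. \textbf{Marked words}. Let $m\in\{1,p\}$.

\begin{mydef}
An \emph{$m$-marked word} is a cyclically composable cyclic word $a_1\cdots a_\ell$ of morphisms of $A$, with $\ell\ge1$, together with $m$ markers labelled in cyclic order by $\mathbb{Z}/m$. The morphisms are called \emph{letters}. A marker either sits on a letter, which is then called \emph{marked}, or stands between letters, in which case it is called a \emph{bar}. A letter carries at most one marker. Several bars may be adjacent.

The space $W_m$ is spanned by expressions $\alpha\,\xi_S$, multilinear in the letters. Here $\alpha$ is an $m$-marked word, $S$ is the set of labels of the markers that sit on letters, and $\xi_S$ is a product of anticommuting symbols $\xi_i$, $i\in S$, of degree $1$. A letter $a$ has degree $\|a\|$ and a bar has degree $0$. Writing the cyclic word from a different starting point introduces the Koszul sign.
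\end{mydef}

Call a string of consecutive letters \emph{admissible} if it has no bar inside and contains at most one marked letter. The differential on $W_m$ is $D=\beta+\delta$, defined as follows.
\begin{itemize}
\item $\beta$ is the sum over all admissible strings of the operation that replaces the string by its product $\mu(\cdots)$, with the Koszul sign. The product inherits the marker of the string, if there is one.
\item $\delta(\alpha\,\xi_S)=\sum_{i\notin S}(\alpha_i^+-\alpha_i^-)\,\xi_S\,\xi_i$. Here $\alpha_i^+$ (resp.\ $\alpha_i^-$) is obtained by moving the bar $i$ onto the symbol just after (resp.\ before) it. It is zero unless that symbol is an unmarked letter.
\end{itemize}
To recognize this complex, let $A^+$ be $A$ with strict units adjoined. Read a bar as an adjoined unit, and read a marked letter, with its $\xi_i$ moved next to it, as a bimodule entry. Then $W_m$ is the Hochschild complex of $A$ with coefficients in the $m$-fold product $A^+\otimes_A\cdots\otimes_AA^+$, with the direct summand of words without letters removed. In particular $D^2=0$.

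For $m=1$ we have $(W_1,D)=(CC^{nu}(A),b^{nu})$. The Connes operator vanishes on words with a bar. On the other words, with the marked letter underlined, it is
\begin{equation}\label{eq:B}
B(\underline{a_1}\,a_2\cdots a_\ell\,\xi_0)=-\sum\big(\text{all ways to insert one bar in the cyclic word }a_1\cdots a_\ell\big).
\end{equation}
Moving $\xi_0$ next to the marked letter recovers the signs in \cite[(2.13), (2.14)]{Che1}. For $m=p$, the generator $\tau$ acts on $W_p$ by adding $1$ to the labels of the markers and of the $\xi_i$. The words without bars span the subcomplex ${}_pCC(A)$, with its usual action. We denote the inclusion by $\iota:{}_pCC(A)\to W_p$.

We will use a geometric description of $\delta$. Put marker $j$ at $e^{2\pi ij/m}$. A marked word $\alpha$ determines a cell $c(\alpha)\subset\Conf_\ell$. It consists of the configurations in which the points $z_j$ and the $m$-th roots of unity are arranged like the letters and the markers of $\alpha$. This cell is a product of open simplices, of codimension $|S|$. The product $\xi_S$ co-orients it, if we read $\xi_i$ as $d\arg z_j$ for the letter $a_j$ that carries marker $i$. Thus
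\begin{equation}\label{eq:cells}
W_m=\bigoplus_{\ell\ge1}\big(V_\ell\otimes C_m(\Conf_\ell)\big)_{\mathbb{Z}/\ell},
\end{equation}
where $V_\ell$ is spanned by cyclically composable $\ell$-tuples of letters, and $C_m(\Conf_\ell)$ is spanned by the co-oriented cells.

Inside $\Conf_\ell$, a face of $c(\alpha)$ arises when a point $z_j$ reaches a free root of unity. The inward conormal of that face is $d\arg z_j$ if $a_j$ follows the bar, and $-d\arg z_j$ if it precedes it. Therefore \emph{$\delta$ is the cellular boundary operator}. Likewise, $\tau$ rotates cells by $\zeta$.

3.2. \textbf{Subdivision and sweep}.

\begin{mydef}
The map $s:W_1\to W_p$, of degree $0$, keeps marker $0$ and inserts markers $1,\dots,p-1$ as bars in all possible ways. The map $h:W_1\to W_p$, of degree $-1$, vanishes on words with a bar, and
\begin{equation}
h(\underline{a_1}\,a_2\cdots a_\ell\,\xi_0)=-\sum\big(\text{all ways to insert $p$ bars in $a_1\cdots a_\ell$ with $a_1$ between bars $0$ and $1$}\big).
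\end{equation}
\end{mydef}

In terms of \eqref{eq:cells}, the map $s$ subdivides a cell without changing the underlying chain. The map $h$ sends the hypersurface $\{z_1=1\}$ to $-\{z_1\in I\}$, the region that it sweeps out under rotation from $1$ to $\zeta$.

\begin{lemma}\label{lem:identities}
The following identities hold:
\begin{equation}\label{eq:identities}
Ds=sD,\qquad Dh+hD=Ts,\qquad Nh=sB,\qquad hB=0.
\end{equation}
\end{lemma}
\begin{proof}
The last identity holds because $B$ produces words with a bar. Both sides of the third vanish on words with a bar. On the other words, $-sB$ is the sum of all ways to insert $p$ bars. Sorting these by the two consecutive bars between which $a_1$ lies gives $-Nh$.

Next, $\beta s=s\beta$ and $\beta h=-h\beta$. Indeed, inserting bars and then multiplying an admissible string is the same as multiplying that string and then inserting bars. If the string contains $a_1$, then $a_1$ lies between bars $0$ and $1$ exactly when the product does. The minus sign appears because $h$ removes $\xi_0$.

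Subdivision commutes with taking boundaries, so $\delta s=s\delta$. It remains to show that $\delta h+h\delta=Ts$. If $x$ has marked letter $a_1$, then $\delta x=0$, and the boundary of $-\{z_1\in I\}$ is $\{z_1=\zeta\}-\{z_1=1\}$, which is $Tsx$. If $x$ has its bar between $a_\ell$ and $a_1$, then $hx=0$, and the identity $h\delta x=Tsx$ reads
\[
\{z_\ell\in I\}-\{z_1\in I\}=\{\zeta\in(z_\ell,z_1)\}-\{1\in(z_\ell,z_1)\}.
\]
This is an identity between top-dimensional chains, so it can be checked at a generic configuration. A point travelling along $I$ from $1$ to $\zeta$ enters the arc $(z_\ell,z_1)$ when it passes $z_\ell$, and leaves it when it passes $z_1$. Hence the two sides agree.
\end{proof}

\begin{lemma}\label{lem:qis}
The map $s$ is a quasi-isomorphism. If $A$ is cohomologically unital, so is $\iota$.
\end{lemma}
\begin{proof}
Both filtrations below are increasing, exhaustive and bounded below.

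Filter $W_1$ and $W_p$ by the number of letters. The graded pieces are the summands of \eqref{eq:cells}, with the differential given by $\mu^1$ and $\delta$. On them $s$ is induced by the subdivision map $C_1(\Conf_\ell)\to C_p(\Conf_\ell)$. This is a quasi-isomorphism, since both complexes compute the Borel--Moore homology of $\Conf_\ell$. The group $\mathbb{Z}/\ell$ permutes the cells freely, because marker $0$ singles out a first letter. A quasi-isomorphism between bounded complexes of free $\kk[\mathbb{Z}/\ell]$-modules is an equivariant homotopy equivalence. So $s$ is a quasi-isomorphism on each graded piece, and hence on $W_1$.

The cokernel of $\iota$ is spanned by the words with at least one bar. Filter it by the number of letters plus twice the number of bars. Then $\mu^1$ preserves the filtration degree, $\mu^2$ lowers it by one, and all other terms of $D$ lower it by at least two. The $E_1$ page therefore consists of the same words with letters in the unital category $H^*(A)$, and its differential only multiplies adjacent letters. In each word, some bar is immediately followed by a letter. Choose the one with the least label in $\{0,\dots,p-1\}$; multiplying letters does not affect this choice. Insert an identity morphism, as an unmarked letter, just after that bar, with the Koszul sign. This is the usual extra degeneracy. In its anticommutator with the differential, all terms cancel except the product of the identity with the next letter. Up to an overall sign it is therefore a contraction, and $E_2=0$.
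\end{proof}

3.3. \textbf{Proof of Proposition \ref{prop:main}}. Define a $t$-linear map $\Psi:CC^{S^1}(A)\langle1,\theta\rangle\to W_p^{\Zp}$ by
\begin{equation}\label{eq:Psi}
\Psi(x)=sx+\theta\,hx,\qquad \Psi(\theta y)=\theta\,sy-tT^{p-2}hy .
\end{equation}
It is a chain map, because \eqref{eq:deq} and \eqref{eq:identities} give
\begin{align*}
d_{eq}\Psi(x)&=Dsx+tNhx+\theta(Ts-Dh)x=s(D+tB)x+\theta\,h(D+tB)x,\\
d_{eq}\Psi(\theta y)&=tT^{p-2}(Ts-Dh)y-\theta(Ds+tNh)y=tT^{p-2}h(D+tB)y-\theta\,s(D+tB)y .
\end{align*}
We also write $\iota$ for the induced inclusion $CC^{\Zp}(A)\to W_p^{\Zp}$. Modulo $t$, the multiples of $\theta$ form a subcomplex of each of the three complexes. On this subcomplex and on the quotient by it, $\Psi$ induces $s$, and $\iota$ induces the inclusion of ${}_pCC(A)$. By Lemma \ref{lem:qis}, both maps are quasi-isomorphisms modulo $t$.

It follows that they are $\kk[[t]]$-linear homotopy equivalences. To see this, let $d$ be the differential on the cone of either map. Choose a contraction of the cone modulo $t$, and extend it $t$-linearly to a map $\kappa$. Then $d\kappa+\kappa d=1+O(t)$ is an invertible chain map, and $\kappa(d\kappa+\kappa d)^{-1}$ contracts the cone. We choose a $\kk[[t]]$-linear homotopy inverse $\iota^{-1}$ and set
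\begin{equation}\label{eq:Phi}
\Phi_p=\iota^{-1}\circ\Psi .
\end{equation}
Finally, an $\mathcal{A}_\infty$-functor acts on $W_m$ in the usual way, by cutting a word into admissible strings and applying a component of the functor to each string. As in the proof of Lemma \ref{lem:identities}, this commutes with inserting bars. It therefore commutes with $\Psi$ and $\iota$, and up to homotopy with $\Phi_p$. \qed

\section{Rotation-invariant Floer data}

We return to $A=\Fuk$. A \emph{cell} of $\Conf_\ell$ now means a cell $c(\alpha)$ for $m=p$.

4.1. \textbf{Construction of the data}.

\begin{mydef}\label{def:data}
An \emph{invariant choice of Floer data} is a smooth consistent family of Floer data parametrized by $(w,z)\in S^{2k+1}\times\overline{\Conf}_\ell$, for all $k\ge0$ and $\ell\ge1$, with the following properties.
\begin{enumerate}[label=I\arabic*)]
\item It is invariant under cyclic relabelling of the points $z_j$.
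\item For every $g\in S^1$, the datum at $(gw,z)$ is the pullback of the datum at $(w,gz)$ under rotation by $g$.
\item If $w_i=0$, the datum at $(w,z)$ equals the datum at $(w',z)$, where $w'\in S^{2k-1}$ is obtained by deleting the coordinate $w_i$.
\end{enumerate}
\end{mydef}

Condition I3) for $i=k$ says that the data are defined on $S^\infty$. The other cases of I3) are needed only to match Ganatra's condition G3). Let $\Delta_j^\circ$ be the subset of the interior of $\Delta_j$ on which none of $w_0,\dots,w_{\lfloor j/2\rfloor}$ vanishes.

\begin{lemma}\label{lem:exist}
There is an invariant choice of Floer data that is regular, and satisfies S2), over $\Delta_j^\circ\times c$ for every $j$ and every cell $c$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, and for fixed $\ell$ on $k$. The group $S^1\times\mathbb{Z}/\ell$ acts on $S^{2k+1}\times\overline{\Conf}_\ell$, with the circle acting by $(w,z)\mapsto(gw,g^{-1}z)$. This action is free, since the circle acts freely on the sphere and relabelling acts freely on $\overline{\Conf}_\ell$. A family satisfying I1) and I2) is thus an ordinary family of Floer data over the quotient, which is a manifold with corners.

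Consistency prescribes the family along the boundary of the quotient, and I3) prescribes it along the submanifolds $\{w_i=0\}$. These submanifolds meet each other and the boundary transversally. The prescriptions agree on all intersections, by the inductive hypothesis. So the family extends by S1).

For $j=2k$ and $j=2k+1$, the manifold $\Delta_j^\circ\times c$ maps to the complement of the prescribed locus. There the data can be perturbed freely on the thick part, and a generic extension has the required properties by S1) and S2). The map to the quotient need not be an immersion for this, because varying $K$ on a single disk already makes the linearized problem surjective.
\end{proof}

Fix such a choice. By I3), the rest of the interior of $\Delta_j$ is a union of copies of $\Delta^\circ_{j-2},\Delta^\circ_{j-4},\dots$. By I2), the family over $\tau^a\Delta_j\times c$ is isomorphic to that over $\Delta_j\times\zeta^ac$. So the data are regular over every product of cells. In particular, subdividing such a product, or deleting the loci $\{w_i=0\}$ from it, does not change its count.

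4.2. \textbf{The operations}. Let $\Delta$ be an oriented cell of $S^\infty$. Define $O_\Delta(\alpha\,\xi_S)\in Q$ to be the count over $\Delta\times c(\alpha)$, with the letters of $\alpha$ as inputs. The bars only constrain the positions of the points $z_j$, and the Floer data do not see them.

To fix the signs, write the orientation line of $c(\alpha)$ as the tensor product of the tangent lines of the $\ell$ points, divided by the conormal line that $\xi_S$ orients. Pair the tangent line of $z_j$ with the orientation line of the input $a_j$. This replaces $|a_j|$ by $\|a_j\|$ in the usual way, so cyclic relabelling produces the Koszul sign of section 3.1. By I1), we obtain a well-defined map $O_\Delta:W_p\to Q$ of degree $-\dim\Delta$.

\begin{lemma}\label{lem:boundary}
We have $O_{\tau\Delta}=O_\Delta\tau$ and
\begin{equation}\label{eq:boundary}
d_QO_\Delta=O_{\partial\Delta}+(-1)^{\dim\Delta}O_\Delta D .
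\end{equation}
\end{lemma}
\begin{proof}
The first identity is I2) for $g=\zeta$. For the second, we list the ends of the one-dimensional moduli spaces over $\Delta\times c(\alpha)$, using S2). Morse breaking gives $d_QO_\Delta$, the boundary of $\Delta$ gives $O_{\partial\Delta}$, and strip breaking gives the $\mu^1$ terms of $\beta$.

It remains to examine the closure of $c(\alpha)$ in $\overline{\Conf}_\ell$. Stratify $\overline{\Conf}_\ell$ by the tree type and by the cell of the main disk. A stratum with $r$ non-main disks, in which $e$ roots of unity on the main disk are occupied by inputs or nodes, has dimension $\ell-r-e$. Roots that are occupied on $c(\alpha)$ remain occupied in the limit. Strata of dimension at most $\dim c(\alpha)-2$ carry no limits, by regularity. This leaves two kinds of faces.
\begin{itemize}
\item No disk splits off, and one more root becomes occupied. These faces are the terms of $\delta$, with the signs computed in section 3.1.
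\item One disk splits off, and no further root becomes occupied. The inputs on that disk then form a string with no bar inside and at most one marked letter. Each admissible string of length at least two occurs once, so these faces give the remaining terms of $\beta$.
\end{itemize}
The signs in the second case are the Koszul signs of the usual proof that the open-closed map is a chain map. Indeed, near such a face $c(\alpha)$ is cut out of $\Conf_\ell$ by equations $\arg z_j=\mathrm{const}$ that extend over the face, and each equation contributes the sign of passing one $\xi_i$. The factor $(-1)^{\dim\Delta}$ comes from the boundary orientation of a product.
\end{proof}

Put $O_j=O_{\Delta_j}$, and define $E,F:W_p[[t]]\to Q[[t]]$ by \eqref{eq:EFdef}. By Lemma \ref{lem:boundary} they satisfy \eqref{eq:EF}. By Lemma \ref{lem:chainmap}, formula \eqref{eq:OCp} then defines a chain map
\begin{equation}
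\mathcal{O}:W_p^{\Zp}\longrightarrow Q[[t]]\langle1,\theta\rangle .
\end{equation}
The next lemma is where invariance under the whole circle is used.

\begin{lemma}\label{lem:sweep}
For every $a\in\Zp$ we have $F\tau^ah=0$ and $F\tau^as=E\tau^ah$.
\end{lemma}
\begin{proof}
By I2), the circle acts freely on the solutions over $S^{2k+1}\times\Conf_\ell$, by $(w,z,u)\mapsto(gw,g^{-1}z,u\circ g)$. If all the markers of $\alpha$ are bars, then the interior of $\Delta_{2k+1}\times c(\alpha)$ is open in $S^{2k+1}\times\Conf_\ell$, so no solution over it is isolated. Hence $F$ vanishes on such words. This proves the first identity. It also proves the second on words $x\in W_1$ with a bar, since both sides vanish on them.

Now suppose that $x$ has marked letter $a_1$. Then $\tau^asx$ is supported on $\{z_1=\zeta^a\}$, and $\tau^ahx$ is supported on $\{z_1\in\zeta^aI\}$. Consider the diffeomorphism
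\[
\Delta^\circ_{2k+1}\times\{z_1=\zeta^a\}\longrightarrow\Delta^\circ_{2k}\times\{z_1\in\zeta^aI\},\qquad (gw,z)\longmapsto(w,gz),
\]
where $g\in I$ and $w\in\Delta^\circ_{2k}$. By I2), it identifies the two moduli problems. It extends to the identity on the common face $g=1$. This face has coefficient $-1$ in both boundaries, because $\partial\Delta_{2k+1}=T\Delta_{2k}$, $\delta\tau^ahx=T\tau^asx$, and $\Delta_{2k}$ has even dimension. Both spaces are connected, so the diffeomorphism preserves orientations. Therefore $O_{2k+1}\tau^asx=O_{2k}\tau^ahx$.
\end{proof}

\section{Comparison with the classical constructions}

5.1. \textbf{Identifying the two maps}.

\begin{prop}\label{prop:identify}
There are choices of Floer data as in sections 2.2 and 2.3 for which
\begin{equation}
OC^{\Zp}=\mathcal{O}\circ\iota\qquad\text{and}\qquad OC^{S^1}=E\circ s .
\end{equation}
\end{prop}
\begin{proof}
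The cells of words without bars are the parameter spaces of section 2.3, and I2) for $g=\zeta$ is the equivariance required there. Restricting our data to these cells gives the first equality.

For the second, put $q_{-1}=0$ and define
\begin{equation}
\rho:P_k\to S^{2k+1},\qquad \rho(q)=\frac{v}{\|v\|},\qquad v_i=\big(|q_i|^2-|q_{i-1}|^2\big)\,\overline{q_i}.
\end{equation}
Since $|q_k|=\frac12$, the vector $v$ is nonzero, so $\rho$ is smooth. It has three properties.
\begin{enumerate}[label=(\alph*)]
\item $\rho(gq)=g^{-1}\rho(q)$ for $g\in S^1$.
\item If $|q_{i-1}|=|q_i|$, then $v_i=0$, and deleting this coordinate of $\rho(q)$ has the same effect as forgetting $q_i$ before applying $\rho$.
\item $\rho$ maps $\{q\in P_k^+:0<|q_0|<\cdots<|q_k|\}$ diffeomorphically onto $\Delta_{2k}^\circ$.
\end{enumerate}
The first two are clear from the formula. For (c), note that $\arg v_i=-\arg q_i$. On absolute values, the map $(r_i)\mapsto((r_i^2-r_{i-1}^2)r_i)$ is a diffeomorphism from the cone $\{0<r_0<\cdots<r_k\}$ to $\mathbb{R}_{>0}^{k+1}$, as one sees by solving for $r_0,r_1,\dots$ in turn. It is homogeneous, so it induces a diffeomorphism between the spaces of rays.

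Assign to $(q,z)\in P_k\times\overline{\Conf}_\ell$ the invariant datum at $(\rho(q),z)$, and restrict to the three spaces \eqref{eq:ganspaces}. By (a) and I2), the resulting data are invariant under simultaneous rotation of $q$ and $z$. So G2) holds, and G1) follows from I1). Condition G3) follows from (b) and I3). Consistency is inherited, and so is regularity, by (b) and (c). Thus these are Floer data for the cyclic open-closed map.

By (c), the spaces ${}_k\check{\mathcal R}^1_\ell$ and ${}_k\hat{\mathcal R}^1_\ell$ are identified, together with their Floer data, with
\[
\Delta_{2k}^\circ\times\{z_1=1\}\qquad\text{and}\qquad\Delta_{2k}^\circ\times\{1\in(z_\ell,z_1)\}.
\]
The second factors are the cells of the two kinds of generators of $W_1$, and $s$ only subdivides them. Hence $\check{OC}{}^k\oplus\hat{OC}{}^k=O_{2k}s$, provided that the orientations agree. By Lemmas \ref{lem:boundary}, \ref{lem:sweep} and \ref{lem:identities}, whose proofs match faces with their orientations,
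\[
d_QEs=EsD+tFNs=EsD+tENh=Es(D+tB).
\]
So with our orientations the faces give the chain map equation for $b^{nu}+tB$. This is the normalization of section 2.4.
\end{proof}

5.2. \textbf{Proof of Theorem \ref{thm:main}}. By Lemma \ref{lem:choices}, we may use the Floer data of Proposition \ref{prop:identify}. Substituting \eqref{eq:Psi} in \eqref{eq:OCp} and applying Lemma \ref{lem:sweep}, we find
\begin{align*}
\mathcal{O}\Psi(x)&=Esx+tFT^{p-2}hx+\theta(Ehx-Fsx)=Esx,\\
\mathcal{O}\Psi(\theta y)&=t\big(FT^{p-2}sy-ET^{p-2}hy\big)+\theta\big(Esy+tFT^{p-2}hy\big)=\theta\,Esy .
\end{align*}
Thus $\mathcal{O}\circ\Psi=OC^{S^1}\oplus\theta\,OC^{S^1}$ as chain maps. By \eqref{eq:Phi},
\[
OC^{\Zp}\circ\Phi_p=\mathcal{O}\circ\iota\circ\iota^{-1}\circ\Psi\;\simeq\;\mathcal{O}\circ\Psi=OC^{S^1}\oplus\theta\,OC^{S^1},
\]
and the homotopy is $\kk[[t]]$-linear. \qed

\end{document}
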